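# Entanglement of smooth functions across arbitrary cuts and their optimal tensor network layouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of encoding a function in a tensor network is set by the entanglement across the edges of the network. Bohun *et al.* obtained the entanglement spectrum of a smooth function of one variable across the bonds of the usual matrix product state (MPS), and asked for the optimal network geometry in several variables. We extend their scaling law to any number of variables and to arbitrary sets of fine-scale qubits, and we answer their question for analytic functions. At error $2^{-L}$ in $d$ variables, the smallest bond dimension over all trees of degree at most $\Delta$, and all placements of the qubits, is $\Theta(L^{d/\Delta})$ if $\Delta$ divides $d$ and $\Theta((L/\log L)^{\lceil d/\Delta\rceil})$ otherwise. An explicit layout achieves this for every analytic function, and for a generic one no layout does better. In one variable we also find the leading constant. For each multivariate normal distribution we determine the optimal order, whose exponent is a width parameter of the precision matrix.

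## I. Introduction

Many quantum algorithms begin by loading a function, such as the square root of a probability density, into the amplitudes of a state. A successful approach is to compress the function into an MPS or a tree tensor network, which is then converted into a circuit [1–3]. The cost of this conversion grows with the bond dimension, so it matters how the qubits are arranged in the network.

Bohun *et al.* [1] studied a smooth function of one variable with its binary digits in their natural order. They found that the $m$-th Schmidt coefficient at bond $k$ decays as $2^{-km}$, and computed the prefactor. They left open the multivariate case, and in particular the problem of deriving the optimal qubit ordering or network topology from the entanglement.

Upper bounds are known for particular arrangements [4–8]. Orderings and trees have also been compared and optimized numerically [4, 9–12]. We know of no matching lower bound that holds for every arrangement. Such a bound has to control cuts that split the digits of each variable in an arbitrary way.

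We address two questions. First, what is the entanglement across such a cut? We show that it is governed by an explicit arithmetic function of the digit positions. Second, which network is best? We give an explicit layout and prove that it is optimal up to a constant factor. With $\ell=L/\log L$, the worst-case bond dimensions for analytic functions at error $2^{-L}$ have the following orders.

| Number of variables | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Interleaved MPS | $\ell$ | $\ell^2$ | $\ell^3$ | $\ell^4$ | $\ell^5$ | $\ell^6$ |
| Best MPS | $\ell$ | $L$ | $\ell^2$ | $L^2$ | $\ell^3$ | $L^3$ |
| Best binary tree | $\ell$ | $\ell$ | $L$ | $\ell^2$ | $\ell^2$ | $L^2$ |

Section II fixes the notation. Section III states the results on entanglement, Sec. IV constructs the optimal layouts, and Sec. V discusses limitations and open problems. The proofs are in the appendices.

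## II. Preliminaries: tensor network approximation of functions

### A. Amplitude encoding and cuts

Let $f:[0,1]^d\to\mathbb C$. Each coordinate is discretized with $N$ bits,
$$x_i=\sum_{k=1}^N\sigma_{i,k}2^{-k},$$
and $|f\rangle$ is the normalized vector of grid values. We call $k$ the *depth* of the qubit $(i,k)$. Logarithms are to base two. *Analytic* means not identically zero and holomorphic in a complex neighbourhood of the cube.

A *cut* is a set $S$ of qubits together with its complement $\bar S$. We write $S_i$ for the set of depths of variable $i$ in $S$, and $X_S$ for the set of grid points whose digits outside $S$ vanish. Every grid point is uniquely $u+v$ with $u\in X_S$ and $v\in X_{\bar S}$.

The Schmidt coefficients $\Lambda_0(S)\ge\Lambda_1(S)\ge\cdots$ are the normalized singular values of the matrix $f(u+v)$. The distance from $|f\rangle$ to the vectors of Schmidt rank at most $m$ is
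$$\tau_m(S)=\Big(\sum_{j\ge m}\Lambda_j(S)^2\Big)^{1/2}.$$

### B. Layouts

A *layout of degree* $\Delta\ge2$ is a finite tree of maximal degree at most $\Delta$, with the $dN$ qubits placed on distinct nodes. Some nodes may be empty. Degree two gives the MPS with an arbitrary qubit ordering. Degree three includes all binary trees and combs. The *interleaved* MPS orders the qubits by depth.

Each edge defines a cut. A vector is a tensor network of bond dimension $\chi$ on the layout exactly when its Schmidt rank across every edge is at most $\chi$.

For an integer $L$, the bond dimension of $f$ on a layout is the least $\chi$ for which such a vector lies within distance $2^{-L}$ of $|f\rangle$. We define
$$\chi_\Delta(f)=\text{the minimum of this bond dimension over all layouts of degree }\Delta .$$
The layout may depend on $f$, $N$ and $L$.

Statements about bond dimensions refer to $L\to\infty$. They hold uniformly in $N\ge L$, which is the regime where the grid resolves $f$ to the requested accuracy. Implied constants may depend on $f$, $d$ and $\Delta$.

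## III. Entanglement across arbitrary cuts

### A. General results

Consider first one variable and a set $S$ of depths $k_1<k_2<\cdots$, with $k_j=\infty$ for $j>|S|$. Let $\operatorname{ord}(n)$ be the exponent of $2$ in $n$, and put
$$\nu_m(S)=\sum_{n=1}^m k_{1+\operatorname{ord}(n)} .\tag{1}$$
Thus $\nu_0=0$, and the next values are
$$k_1,\quad k_1+k_2,\quad 2k_1+k_2,\quad 2k_1+k_2+k_3 .$$

Let $\pi_m(S)$ be the least root mean square on $X_S$ of a monic polynomial of degree $m$. We show in Appendix A that
$$e^{-3m}\,2^{-\nu_m(S)}\le\pi_m(S)\le2^m\,2^{-\nu_m(S)} .\tag{2}$$

In $d$ variables, set $\pi_\alpha=\prod_i\pi_{\alpha_i}(S_i)$ for a multi-index $\alpha$.

**Theorem 1.** *Fix $m$. Let $f$ be smooth and normalized in $L^2$, with linearly independent derivatives $\partial^\alpha f$, $\alpha\in\{0,\dots,m\}^d$. On this index set define*
$$G_{\alpha\beta}=\frac{\langle\partial^\alpha f,\partial^\beta f\rangle}{\alpha!\,\beta!},\qquad \Pi=\operatorname{diag}(\pi_\alpha).$$
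*Then, as $K\to\infty$, uniformly in $N$ and in all sets $S$ of qubits of depth greater than $K$,*
$$\Lambda_m(S)^2=\big(1+O(2^{-K})\big)\,\lambda_m(\Pi G\Pi),\tag{3}$$
*where $\lambda_m$ is the $(m+1)$-th largest eigenvalue.*

Up to constant factors, the spectrum is therefore the decreasing rearrangement of the numbers $2^{-\sum_i\nu_{\alpha_i}(S_i)}$. For example, take the cut of the interleaved MPS after depth $K$. Under the independence hypothesis, it has $\binom{n+d-1}{d-1}$ Schmidt coefficients of order $2^{-Kn}$ for each fixed $n<2^{N-K}$.

**Corollary 1.** *For $d=1$, let $g_m(f)$ be the squared $L^2$ distance of $f^{(m)}$ from the span of $f,\dots,f^{(m-1)}$. Under the same assumptions,*
$$\Lambda_m(S)^2=\big(1+O(2^{-K})\big)\,g_m(f)\,\frac{\pi_m(S)^2}{(m!)^2}.$$
*For $S=\{K+1,\dots,N\}$ this reads*
$$\Lambda_m^2=\big(1+O(2^{-K})\big)\frac{g_m(f)}{4^{Km}}\,\frac{(m!)^2}{(2m)!\,(2m+1)!}\prod_{j=1}^m\Big(1-\frac{j^2}{4^{N-K}}\Big).\tag{4}$$

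In the limit $N\to\infty$, Eq. (4) is the law of Ref. [1], with its constants $1/12$ and $1/720$ for $m=1,2$. The product gives the finite-grid correction on the last bonds.

The mechanism behind the contiguous case is related to the flat limit of kernel matrices [13], in which a fixed set of nodes is shrunk. In Theorem 1 the nodes may cluster on arbitrarily many scales. The function (1) plays the role of a generalized factorial in the sense of Bhargava [14], from whom we borrow the idea of ordering the nodes digit by digit.

### B. All cuts of a heavy-tailed distribution

Theorem 1 concerns a fixed $m$ and fine scales. For the truncated Pareto density, proportional to $(1+x)^{-2}$, both restrictions can be removed.

**Theorem 2.** *Let $f(x)=1/(1+x)$. For every $N$, every cut $S$ and every $m\ge1$,*
$$\tau_m(S)=2^{-\nu_m(S)-\nu_m(\bar S)+O(m)},$$
*with an absolute implied constant. Both sides vanish when $m\ge2^{\min(|S|,|\bar S|)}$.*

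This covers all $2^N$ cuts, including those at the coarse scales, where the asymptotics of Ref. [1] do not apply.

## IV. Constructing optimal layouts

### A. Analytic functions

Put
$$R(L)=\begin{cases}L^{d/\Delta},&\Delta\mid d,\\[2pt](L/\log L)^{\lceil d/\Delta\rceil},&\Delta\nmid d.\end{cases}$$

Our layout is a *spider*: an empty central node with $\Delta$ paths, called legs, attached to it. For $\Delta=2$ it is an MPS. The order of the qubits within a leg is arbitrary.

- If $\Delta\mid d$, each leg receives all qubits of $d/\Delta$ variables.
- If $\Delta\nmid d$, let $r=\lceil d/\Delta\rceil$. Assign at most $r$ variables to each leg, and at most $r-1$ to the last one. Then move the leading $\lfloor(\log L)/(2d)\rfloor$ digits of *every* variable to the last leg.

The move in the second case is suggested by Sec. III. Without its leading digits, a variable contributes a factor $L/\log L$ to the rank rather than $L$. The last leg has room for the displaced digits.

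**Theorem 3.** *Fix $d\ge1$ and $\Delta\ge2$.*

*(a) Every analytic $f$ has bond dimension $O(R(L))$ on this spider.*

*(b) There is a real analytic $g$ with $\chi_\Delta(g)=\Omega(R(L))$. Moreover, for every analytic $f_0$ and almost every real $z$,*
$$\chi_\Delta(f_0+zg)=\Theta(R(L)).$$

The last statement is what we mean by *generic*; it is prevalence in the sense of Ref. [15]. For a generic function, adapting the layout to the function gains at most a constant factor over the spider.

### B. One variable

For $d=1$ we can identify the constant.

**Theorem 4.** *Every analytic function of one variable satisfies*
$$\chi_\Delta(f)\le(1+o(1))\frac{L}{(\Delta-1)\log L}.$$
*For $\Delta=2$ the bound holds with the natural ordering. For $f(x)=1/(1+x)$ equality holds for every $\Delta$.*

In the worst case, the ordering used in Ref. [1] is therefore asymptotically optimal among all $N!$ orderings. A binary tree improves on it by exactly a factor of two.

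### C. Encoding normal distributions

A particular function can be much cheaper than a generic one. We solve the problem for each normal distribution, whose amplitude is
$$g(x)\propto\exp\big(-\tfrac12x^{T}Ax+b^Tx\big).\tag{5}$$
Here $A$ is positive definite and equals half the precision matrix.

Take a tree of maximal degree at most $\Delta$, and label $d$ distinct edges by the variables. For an edge $e$, let $I_e$ and $J_e$ be the sets of labels on its two sides. A label on $e$ itself is counted on both sides. Define
$$w_\Delta(A)=\min_{\text{labelled trees}}\ \max_e\ \operatorname{rank}A[I_e,J_e].\tag{6}$$

**Theorem 5.** *The amplitude (5) satisfies*
$$\chi_\Delta(g)=\Theta\big((L/\log L)^{w_\Delta(A)}\big).$$
*A layout attaining this order is obtained from a minimizer of (6) by placing the qubits of each variable along its edge. On the interleaved MPS the bond dimension is $\Theta((L/\log L)^d)$ for every $A$.*

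For $\Delta=2$, Eq. (6) minimizes the largest rank of a block $A[\{1,\dots,j\},\{j,\dots,d\}]$ over reorderings of the variables. This is the semiseparable rank. For $\Delta=3$ the labels can be moved to pendant edges, so $w_3(A)$ is the larger of $1$ and the real rank-width [16] of $A$.

Two examples show the difference.

- *Irreducible tridiagonal covariance*, as in the simulations of Ref. [11]. The inverse has semiseparable rank one, so $w_2=1$. An MPS that lists the variables one after another already has the optimal order.
- *Irreducible tridiagonal precision*, with $d\ge3$. A comb gives $w_3=1$, while $w_2=2$. Indeed, rank one in some order would force $A_{ac}A_{jj}=A_{aj}A_{jc}$ for $a\le j\le c$, making $A$ block diagonal or free of zeros. The comb is thus quadratically better than every MPS.

Rohrbach *et al.* [8] bounded the tensor-train ranks of Gaussians from above in terms of off-diagonal blocks of the precision matrix, and our upper bound uses the same idea. Rank-width is also known to give the optimal exact tree network for graph states [17]. The main new content of Theorem 5 is the lower bound, which survives both approximation and arbitrary scattering of the digits.

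## V. Conclusions

We extended the entanglement scaling law of Ref. [1] to several variables and to non-contiguous cuts. We then determined the optimal bond dimension of analytic functions over all qubit orderings and all trees of bounded degree. Interleaving, although common, has the largest possible exponent for every normal distribution.

The results are asymptotic in the accuracy, for a fixed function, and we have not tested them numerically. The lower bounds apply to loop-free networks, not to general circuits. The layout theorems assume analyticity, so they cover the Lévy and log-normal densities only on intervals that stay away from the origin.

Natural next problems are the leading constants for $d\ge2$ and the optimal layouts for functions with singularities.

## Appendix A: Proofs of the entanglement results

### 1. Digit sets and Eq. (2)

Let $S$ be a set of depths $k_1<k_2<\cdots$. For $n=\sum_jn_j2^{j-1}<2^{|S|}$ with bits $n_j$, put $y_n=\sum_jn_j2^{-k_j}$. These points enumerate $X_S$.

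**Lemma 1.** *For $1\le m<2^{|S|}$, all $y\in X_S$ and all $n\le m$,*
$$\prod_{n'<m}|y-y_{n'}|\le2^{m-\nu_m},\tag{A1}$$
$$\prod_{n'\le m,\;n'\ne n}|y_n-y_{n'}|\ge e^{-2m}\,2^{-\nu_m}.\tag{A2}$$

*Proof.* Summation by parts gives
$$\nu_m=mk_1+\sum_{j\ge1,\;2^j\le m}(k_{j+1}-k_j)\lfloor m/2^j\rfloor .$$
Hence $\nu_a+\nu_b\le\nu_{a+b}$. Also, the sum of $k_{1+\operatorname{ord}(n)}$ over any $m$ consecutive positive integers is at least $\nu_m$.

The lowest bit in which $n$ and $n'$ differ is $j=1+\operatorname{ord}(n-n')$, so $|y_n-y_{n'}|\le2^{1-k_j}$. Write $y=y_n$. If $n<m$, the product in (A1) vanishes. Otherwise the differences $n-n'$ are $m$ consecutive positive integers, and (A1) follows.

For (A2), choose $t$ with $2^{t-1}\le m<2^t$, and fix $n$ and $j$. Suppose $n_j=1$; the other case follows by complementing all $t$ bits. For every $n'$ whose lowest differing bit is $j$,
$$y_n-y_{n'}\ge2^{-k_j}\Big(1-\sum_{l=j+1}^tn'_l2^{j-l}\Big).$$
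The brackets are distinct members of $\{1/M,2/M,\dots,1\}$, where $M=2^{t-j}$. Their product is therefore at least $M!/M^M\ge e^{-M}$.

Now multiply over $j$. The numbers $M$ sum to less than $2^t\le2m$. The exponents $k_j$ sum to $\nu_n+\nu_{m-n}\le\nu_m$. This proves (A2). ∎

The upper bound in Eq. (2) follows from (A1). For the lower bound, let $P$ be monic of degree $m$, and let $s$ be any shift formed from the digits $k_{t+1},k_{t+2},\dots$. The leading coefficient of the Lagrange interpolant gives
$$1=\sum_{n\le m}\frac{P(y_n+s)}{\prod_{n'\le m,\,n'\ne n}(y_n-y_{n'})}.$$
By (A2) and the Cauchy–Schwarz inequality,
$$\sum_{n\le m}|P(y_n+s)|^2\ge \frac{e^{-4m}4^{-\nu_m}}{m+1}.$$
Divide by $2^t\le2m$, average over $s$, and use $2m(m+1)\le e^{2m}$. This proves Eq. (2). For $m\ge2^{|S|}$ all three members of Eq. (2) vanish.

### 2. Proof of Theorem 1 and Corollary 1

Put $h=2^{-K}$. For each variable, let $P_{i,j}$ be the monic orthogonal polynomial of degree $j$ for the uniform measure on $X_{S_i}$. When $j\ge|X_{S_i}|$, take a monic polynomial whose zero set is $X_{S_i}$.

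All zeros lie in the convex hull of $X_{S_i}$, which is contained in $[0,h)$. The norm of $P_{i,j}$ is $\pi_j(S_i)$. Since $uP_{i,j}(u)$ is monic,
$$\pi_{j+1}(S_i)\le h\,\pi_j(S_i).\tag{A3}$$
The products $P_\alpha=\prod_iP_{i,\alpha_i}$ are orthogonal on $X_S$, with norms $\pi_\alpha$.

Fix $v\in X_{\bar S}$. Let $\mathcal I_i$ denote interpolation of $u\mapsto f(v+u)$ in the variable $u_i$ at the zeros of $P_{i,m+1}$, counted with multiplicity. In Newton's form, the coefficients of $\mathcal I_1\cdots\mathcal I_df$ are divided differences, equal to $\partial^\alpha f(v)/\alpha!+O(h)$. The change from the Newton basis to the $P_\alpha$ is $1+O(h)$, because all zeros are $O(h)$. Therefore
$$f(v+u)=\sum_\alpha c_\alpha(v)P_\alpha(u)+E(u,v),\qquad c_\alpha(v)=\frac{\partial^\alpha f(v)}{\alpha!}+O(h).$$

The remainder is
$$E=\sum_i\mathcal I_1\cdots\mathcal I_{i-1}(1-\mathcal I_i)f .$$
Its $i$-th term is $P_{i,m+1}(u_i)$ times a bounded combination of mixed divided differences. By (A3), the root mean square of $E$ is $O(h\pi_*)$, where $\pi_*=\max_i\pi_m(S_i)$.

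The point $v$ is equally likely to lie in each dyadic cell of side $h$. So the Gram matrix $\Gamma$ of the $c_\alpha$ is $G+O(h)$. Since $G>0$, we have
$$(1-Ch)G\le\Gamma\le(1+Ch)G .$$
The squared singular values of the main term are the eigenvalues of $\Pi\Gamma\Pi$. They therefore equal $(1+O(h))\lambda_j(\Pi G\Pi)$.

At least $m+1$ diagonal entries of $\Pi$ are no smaller than $\pi_*$, again by (A3). Hence $\lambda_m(\Pi G\Pi)\ge\lambda_{\min}(G)\pi_*^2$. By Weyl's inequality, $E$ changes the $m$-th singular value only by a factor $1+O(h)$. The grid norm of $f$ is also $1+O(h)$. This proves Eq. (3).

For $d=1$, $\lambda_m$ is the smallest eigenvalue. It vanishes if $\pi_m=0$. Otherwise (A3) gives
$$(\Pi G\Pi)^{-1}=\pi_m^{-2}\big[(G^{-1})_{mm}\,e_me_m^T+O(h)\big],$$
and $1/(G^{-1})_{mm}=g_m(f)/(m!)^2$.

For contiguous $S$, the $P_{1,j}$ are the discrete Chebyshev polynomials. Their classical norms [18] give
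$$\pi_m^2=4^{-Km}\frac{(m!)^4}{(2m)!\,(2m+1)!}\prod_{j=1}^m\Big(1-\frac{j^2}{4^{N-K}}\Big),$$
which yields Eq. (4). ∎

### 3. Proof of Theorem 2

The grid norm of $f$ lies between $1/2$ and $1$. We may assume $m<2^{\min(|S|,|\bar S|)}$. Let $u_a$ and $v_a$ be the points $y_a$ for $S$ and $\bar S$, and put $\nu=\nu_m(S)+\nu_m(\bar S)$.

*Upper bound.* We use the classical skeleton approximation of the Cauchy kernel,
$$\frac1{1+u+v}\Big[1-\prod_{a<m}\frac{(u-u_a)(v-v_a)}{(1+u+v_a)(1+u_a+v)}\Big].$$
As a function of $u$, it vanishes at infinity and has at most simple poles, located at the $m$ points $-1-v_a$. It therefore has rank at most $m$. By (A1) it differs from $f(u+v)$ by at most $4^m2^{-\nu}$.

*Lower bound.* Take $t$ as in Lemma 1. Fix all digits except the first $t$ on each side, and let $s$ be the resulting shift. With $x_a=1+s+u_a$, the submatrix $C_{ab}=1/(x_a+v_b)$, $0\le a,b\le m$, has inverse
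$$(C^{-1})_{ba}=\frac{\prod_c(x_a+v_c)(x_c+v_b)}{(x_a+v_b)\prod_{c\ne a}(u_a-u_c)\prod_{c\ne b}(v_b-v_c)} .$$
All the sums $x_a+v_b$ lie in $[1,2]$. So (A2) gives $\sigma_{\min}(C)\ge2^{-\nu-O(m)}$.

Any approximation of rank $m$ has Frobenius error at least $\sigma_{\min}(C)$ on this submatrix. The submatrix lies in a block of $4^t\le4m^2$ entries. Averaging over $s$ gives $\tau_m\ge2^{-\nu-O(m)}$. ∎

## Appendix B: Upper bounds on the bond dimension

We may assume $N\le2L$. Dropping the dependence of $f$ on deeper digits costs an error $O(4^{-L})$ and puts those qubits in a product state. A layout then has $O(L)$ distinct cuts.

We use the standard truncation argument [19]. Root the tree. For each distinct cut, take the projector onto the leading $m$ Schmidt vectors of $|f\rangle$ on the side away from the root. Apply these projectors starting from the root.

Each projector acts on one side of every cut treated before it, so it cannot increase the ranks of those cuts. The result has bond dimension at most $m$, and its error is at most the sum of the $\tau_m$ over the cuts. It therefore suffices to show
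$$\tau_m(S)=O(2^{-L}/L^2)\quad\text{for every cut }S\text{ of the layout.}\tag{B1}$$

Let $f$ be holomorphic and bounded on the polydiscs of radius $\varrho$ centred in the cube. The next lemma is a local polynomial approximation of the kind used in Refs. [5, 6].

**Lemma 2.** *Suppose $S$ consists of $q$ arbitrary qubits, together with qubits of depth greater than $k\ge0$ that belong to at most $r$ variables. Then $\tau_m(S)=O(4^{-L})$ for some*
$$m=O\Big(2^q\Big(1+\frac{L}{k+1}\Big)^r\Big).$$

*Proof.* Choose $k_0\ge2$ with $2^{-k_0/2}\le\varrho$, and set $k'=\max(k,k_0)$. Write $u=u'+u''$, where $u'$ collects the $q$ qubits and all qubits of $S$ of depth at most $k'$. Then $u'$ takes at most $2^{q+dk_0}$ values. The vector $u''$ has at most $r$ nonzero coordinates, each below $2^{-k'}$.

For each $u'$, expand $f(u'+v+u'')$ in $u''$ to degree less than $n=\lceil4L/k'\rceil$ in each coordinate. By Cauchy's estimate the error is
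$$O\big((2^{-k'}/\varrho)^n\big)=O(4^{-L}).$$
The rank is at most $2^{q+dk_0}n^r$. ∎

**Theorem 3(a).** Every edge of the spider cuts off a subset of one leg. If $\Delta\mid d$, Lemma 2 with $q=k=0$ gives $O(L^{d/\Delta})$.

Otherwise take $k=\lfloor(\log L)/(2d)\rfloor$. Lemma 2 gives $O((L/\log L)^r)$ on the first $\Delta-1$ legs. On the last leg it gives $O(2^{dk}L^{r-1})=O(L^{r-1/2})$, which is smaller.

**The interleaved MPS.** A cut at depth at most $\frac12\log L$ has rank at most $L^{d/2}$. At any deeper cut, Lemma 2 applied to the fine side gives $O((L/\log L)^d)$.

**Theorem 4, upper bound.** Put $t=\lfloor\log L-2\log\log L\rfloor$ and $k=(\Delta-1)t$. Distribute the leading $k$ digits equally over $\Delta-1$ legs, and put all other digits on the last leg. For $\Delta=2$ this can be the natural ordering.

Cuts in the short legs have rank at most $2^t\le L/\log^2L$. On the last leg, Taylor expansion gives $\tau_m=O((2^{-k}/\varrho)^m)$. This satisfies (B1) with $m=(1+o(1))L/k$.

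**Theorem 5, upper bound.** For the amplitude (5),
$$g(u+v)=\frac{g(u)g(v)}{g(0)}\,e^{-u^TAv}.\tag{B2}$$
At any cut of the stated layout, $u$ is supported on $I_e$ and $v$ on $J_e$ for some edge $e$. Thus $u^TAv$ is a sum of $w=w_\Delta(A)$ products of a function of $u$ and a function of $v$.

The Taylor polynomial of the exponential of degree less than $n$ then has rank at most $\binom{n-1+w}{w}$. Its error is at most $C^n/n!$. Taking $n=\lceil3L/\log L\rceil$ gives (B1).

## Appendix C: Lower bounds on the bond dimension

### 1. Finding a good edge

A *branch* at a node is the far side of an edge incident to it.

**Lemma 3.** *Suppose each side of each edge of a finite tree is declared large or small, and every node has a large branch. Then some edge has two large sides.*

*Proof.* Otherwise orient every edge away from a small side. A finite oriented tree has a node with no outgoing edge. All branches at that node are small, a contradiction. ∎

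### 2. Proof of Theorem 4, lower bound

Put
$$t=\lceil\log L\rceil,\quad T=\Delta t+1,\quad j=\lceil\log T\rceil,\quad T_1=(\Delta-1)t+j .$$
For large $L$ we have $j\le t$ and $T_1\le T\le N$. Call a side large if it has at least $t$ digits of depth at most $T$, and at least $j$ digits of depth at most $T_1$.

Suppose all branches at some node were small. The node holds at most one qubit, so one branch has at least $t$ digits of depth at most $T$. That branch must then have at most $j-1$ digits of depth at most $T_1$. Each other branch has at most $t-1$ such digits. The total is at most
$$1+(j-1)+(\Delta-1)(t-1)<T_1,$$
which is impossible. By Lemma 3, every layout has a cut $S$ with both sides large.

Let $m$ be the bond dimension on this layout. We may assume $m<L\le2^t$, since otherwise there is nothing to prove.

In Eq. (1), all terms with $\operatorname{ord}(n)<j$ are at most $T_1$. There are at most $m/2^j\le m/T$ other terms, and each is at most $T$. So $\nu_m\le(T_1+1)m$ on both sides.

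One of the two sides contains at least $j$ of the first $2j$ digits. On that side the same argument gives $\nu_m\le(2j+1)m$. Since $\tau_m(S)\le2^{-L}$, Theorem 2 implies
$$L\le\nu_m(S)+\nu_m(\bar S)+O(m)\le m\big[(\Delta-1)\log L+O(\log\log L)\big].\qquad∎$$

### 3. Test matrices

Put $K=\lfloor L/d\rfloor$ and $\theta=2^{L/(10d)}$. A *test family of size $s$ for $g$* is a set of $L^{O(1)}$ linear maps $M$, from functions on the $K$-digit grid to $s\times s$ matrices, with the following properties.

1. $\|M(\phi)\|\le\theta\max|\phi|$ for every $\phi$.
2. $\sigma_{\min}(M(g))\ge\theta^{-1}$.
3. Every layout of degree $\Delta$ has an edge and a map $M$ such that, for every $\phi$, the rank of $M(\phi)$ is at most the Schmidt rank of $\phi$ across that edge.

**Lemma 4.** *Suppose an analytic $g$ has a test family of size $s=s(L)$ for all large $L$. Then $\chi_\Delta(f)>s/2$ for all large $L$, both for $f=g$ and for $f=f_0+zg$, with any analytic $f_0$ and almost every real $z$. If property 3 holds only for a given layout, the bound holds on that layout.*

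*Proof.* Suppose a network of bond dimension at most $s/2$ approximates $|f\rangle$ to $2^{-L}$. After rescaling, it is a grid function with root mean square error $O(2^{-L})$.

Fix the digits deeper than $K$ so that the mean square error over the remaining digits is at most its average. This does not increase any Schmidt rank. The resulting function $\phi$ on the $K$-digit grid satisfies
$$\max|\phi-f|=O(2^{dK/2-L})+O(2^{-K})=O(\theta^{-5}).$$
The second term comes from the shift by the fixed digits.

By properties 1 and 3, some $M(f)$ is within $O(\theta^{-4})$ of a matrix of rank at most $s/2$. At least half of its singular values are then $O(\theta^{-4})$, and all of them are $O(\theta)$. Hence
$$|\det M(f)|^{1/s}=O(\theta^{-3/2}).\tag{C1}$$
For $f=g$ and large $L$, this contradicts property 2.

For $f=f_0+zg$, we have $\det M(f)=P(z)\det M(g)$, with $P$ monic of degree $s$. Cartan's lemma [20] implies that the real set $\{z:|P(z)|\le\eta^s\}$ has measure $O(\eta)$, with an absolute constant.

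Take $\eta=\theta^{-1/4}$. The measures are summable over all maps $M$ and all $L$. By the Borel–Cantelli lemma, almost every $z$ satisfies $|\det M(f)|^{1/s}\ge\theta^{-5/4}$ for all $M$ and all large $L$. This again contradicts (C1). ∎

### 4. Proof of Theorem 5, lower bound

*Choosing the edge.* Put $t=\lceil\log L\rceil$ and $T=(\Delta+1)t+1$, so that $T\le K$ for large $L$. Mark the $\Delta t+1$ digits of each variable with depths in $(t,T]$. Call a variable *present* on a side if that side contains at least $t$ of its marked digits.

At every node, each variable is present on some branch. By Lemma 3, each variable is therefore present on both sides of some edge. Label that edge with the variable, subdividing it by empty nodes if several variables choose it.

For any edge $e$, the variables in $I_e$ are now present on one side, and those in $J_e$ on the other. By Eq. (6), some edge has index sets $I\subseteq I_e$ and $J\subseteq J_e$ of size $w=w_\Delta(A)$ with $B=A[I,J]$ invertible.

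*Defining the map.* Fix a small $\delta>0$, and put
$$m=\lfloor\delta L/\log L\rfloor,\qquad n=4m\le2^t .$$
For each $i\in I$, choose $t$ marked digits on the first side, and let $U_i$ be the $n$ smallest numbers they form. Define $V_j$ for $j\in J$ in the same way on the other side. All these nodes lie in $[0,h]$, where $h=2^{-t}\le1/L$. Nodes in the same set are at least $2^{-T}$ apart.

Given $\phi$, interpolate
$$\frac{g(0)\,\phi(u+v)}{g(u)g(v)}$$
on $\prod_iU_i\times\prod_jV_j$ by a polynomial of degree less than $n$ in each of the $2w$ variables. Let $M(\phi)$ be the matrix of its coefficients of $u^\alpha v^\beta$ with $|\alpha|,|\beta|\le m$. Its size is
$$s=\binom{m+w}{w}=\Omega\big((L/\log L)^w\big).$$

There are $2^{O(T)}=L^{O(1)}$ such maps. Each takes a submatrix of $\phi(u+v)$ and multiplies it on the left and right by fixed matrices. This gives property 3.

The coefficients of each univariate Lagrange polynomial are at most $2^{(T+1)n}$. Hence $\|M(\phi)\|\le2^{O(\delta L)}\max|\phi|$.

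*The smallest singular value.* For $\phi=g$, Eq. (B2) shows that we are interpolating
$$e^{-u^TBv}=\sum_\alpha \frac{u^\alpha(-Bv)^\alpha}{\alpha!}.$$
Its matrix of Taylor coefficients with $|\alpha|,|\beta|\le m$ is $H=\operatorname{diag}(1/\alpha!)\,\Sigma(-B)$. Here $\Sigma(B)$ represents the substitution $v\mapsto Bv$ on polynomials of degree at most $m$.

The inverse of $\Sigma(B)$ is $\Sigma(B^{-1})$, whose norm is at most $C^m$. Therefore
$$\sigma_{\min}(H)\ge C^{-m}/m!\ge(CL)^{-m}.$$

It remains to compare $M(g)$ with $H$. Hermite's formula expresses the interpolant of an entire function $F$ of $z=(u,v)$ as
$$\frac1{(2\pi i)^{2w}}\oint F(\zeta)\prod_l\frac{1-\omega_l(z_l)/\omega_l(\zeta_l)}{\zeta_l-z_l}\,d\zeta .$$
The integral is over the unit torus, and $\omega_l$ is the node polynomial of the $l$-th variable.

For $|z_l|\le h\le1/3$ we have $|\omega_l(z_l)/\omega_l(\zeta_l)|\le(3h)^n$. So the interpolation error on the polydisc of radius $h$ is $O((3h)^n)$. By Cauchy's estimate, each entry of $M(g)-H$ is
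$$O\big((3h)^nh^{-2m}\big)=O(81^mL^{-2m}).$$
For large $L$ this gives $\|M(g)-H\|\le\frac12\sigma_{\min}(H)$, and hence $\sigma_{\min}(M(g))\ge2^{-O(\delta L)}$.

The constants in both exponents $O(\delta L)$ do not depend on $\delta$. Choosing $\delta$ small gives properties 1 and 2, and Lemma 4 proves the lower bound.

In the interleaved MPS, every variable is present on both sides of the cut after depth $2t$. There we may take $B=A$, which gives the exponent $d$. ∎

### 5. Proof of Theorem 3(b)

By Lemma 4 and Theorem 3(a), it suffices to find $g$ with test families of size $\Omega(R(L))$.

*The case $\Delta\nmid d$.* Take the amplitude (5) with $A_{ij}=1/(i+j)$. This Cauchy matrix is positive definite, and all its square submatrices are invertible.

In any labelled tree, every node has a branch with at least $r=\lceil d/\Delta\rceil$ labels, counting the connecting edge. By Lemma 3, some edge has $|I_e|,|J_e|\ge r$. Thus $w_\Delta(A)\ge r$, and the preceding subsection supplies the test families.

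*The case $\Delta\mid d$.* Let
$$g(x)=\sum_\alpha\xi_\alpha2^{-|\alpha|}x^\alpha ,$$
with independent standard real normal variables $\xi_\alpha$. Almost surely $g$ is holomorphic on the open polydisc of radius two.

Let $n=2^t$ be the largest power of two not exceeding $\delta L$, and put $q=dt/\Delta$. Consider the $dt$ qubits of depth at most $t$. At any node some branch holds at least $(dt-1)/\Delta$ of them, and hence at least $q$. By Lemma 3, some edge has at least $q$ of them on each side.

For each pair of disjoint sets of $q$ such qubits, let $M(\phi)$ be the corresponding $2^q\times2^q$ matrix of values, with all other digits set to zero. There are at most $3^{dt}$ such maps. Their size is $2^q=n^{d/\Delta}=\Omega(L^{d/\Delta})$. Properties 1 and 3 hold for large $L$.

The Lagrange polynomials for the nodes $0,1/n,\dots,(n-1)/n$ have coefficients at most $(4e)^n$. The terms of $g$ with all $\alpha_i<n$ therefore already give its $n^d$ grid values a covariance of at least $\lambda^2$ times the identity. Here $\lambda=C^{-n}$, with $C$ depending only on $d$.

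The entries of $M(g)$ are values at distinct grid points. So $M(g)$ is distributed as $\lambda Z+W$, where $Z$ has independent standard normal entries and is independent of $W$.

Condition on $W$ and on all rows of $Z$ but one. The distance of that row of $M(g)$ from the span of the others is below $2^{-n}\lambda$ with probability at most $2^{-n}$. The union bound over all maps and rows is $3^{dt}2^q2^{-n}$, which is summable in $t$.

Almost surely, for all large $t$, all these distances are thus at least $2^{-n}\lambda$. The squared Frobenius norm of an inverse matrix is the sum of the inverse squares of these distances. Consequently
$$\sigma_{\min}(M(g))\ge2^{-q/2}\,2^{-n}\lambda=2^{-O(\delta L)} .$$
For small $\delta$ this is property 2. Any such realization of $g$ completes the proof. ∎
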